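# Adjoint chaos via a convergent closure of the cumulant hierarchy

Claude

*Autonomous unpublished manuscript*

> We construct a closure of the moment, or equivalently cumulant, equations of a deterministic polynomial system and prove that it converges to the exact parameter sensitivities of long-time averages. For every uniformly hyperbolic attractor, mixing or not, the error at order $N$ is $O(e^{-cN})$. One adjoint solution serves all parameters, and no matrix is inverted. With single-time statistics observed over a duration $\tau$, the error is $O(\tau^{-1/2})$ up to logarithms. The closure can also predict those statistics itself. It then gives averages and gradients to accuracy $\Delta$ in $O(\log^{d+2}(1/\Delta))$ arithmetic operations, where $d$ is the dimension of phase space. Two solvable examples show that the exponential rate is optimal, and that conventional cumulant truncation, with or without a fitted eddy damping, can converge to the wrong gradient.

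## 1 Introduction

Design, control and calibration all call for the derivatives of an averaged quantity with respect to many parameters. An adjoint calculation supplies them together, but along a chaotic trajectory the adjoint variables grow exponentially (Lea *et al.* 2000). For a uniformly hyperbolic attractor the derivatives nevertheless exist (Ruelle 2008), and the difficulty lies in computing them.

Craske (2018) proposed taking the adjoint of the equations for the stationary cumulants, closed by truncation or by an eddy damping fitted to observations. The method needs only single-time statistics at one parameter value, but its error is not controlled. For the Lorenz equations, truncation at orders two, three and four gives $1.17$, $0.80$ and $1.85$ for a derivative whose observed value is $1.00$, and the fitted damping gives $0.87$. In a nine-dimensional example the adjoint operator becomes singular at dampings close to the fitted one. A basic obstacle is that every invariant measure satisfies the same hierarchy. Convex optimisation over moments therefore converges to extremal averages, which need not be the physical ones (Tobasco *et al.* 2018; Korda *et al.* 2021).

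Much of the subsequent progress has been made with trajectories. Building on shadowing (Wang *et al.* 2014), the algorithms of Chandramoorthy & Wang (2022) and Ni (2020), and the formula for flows of Ni & Tong (2023), recover the whole response of a hyperbolic system. They track unstable directions along an orbit and carry a sampling error of order $\tau^{-1/2}$, so that an accuracy $\Delta$ costs about $\Delta^{-2}$ operations.

Deterministic alternatives include the Fokker–Planck adjoint of Thuburn (2005), which introduces artificial diffusion, and several methods for maps. Spectral approximations converge exponentially for analytic expanding maps in one dimension (Wormell 2019). For Anosov maps of tori, smoothed Fourier approximations converge to the statistics and to the response (Crimmins & Froyland 2020; Froyland & Phalempin 2025). Periodic orbit expansions converge rapidly in the period (Pollicott & Vytnova 2016), but require exponentially many orbits. We know of no earlier closure that provably converges to the response of a deterministic chaotic flow. Nor do we know of a method for general hyperbolic attractors of polynomial flows whose cost is polynomial in the number of digits.

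The closure described here has both properties. It damps only high Chebyshev moments, in the manner of spectral viscosity (Tadmor 1989). The damping has an exponentially small effect because, near a hyperbolic attractor, structure that passes from large to small scales of phase space does not return. This picture comes from the microlocal theory of hyperbolic dynamics (Baladi & Tsujii 2007; Faure & Sjöstrand 2011; Dyatlov & Zworski 2015), and its geometric basis goes back to Mañé (1977). We make it quantitative with the spline cut-offs of Ehrenpreis (see Hörmander 1990, §8.4). A flow also has a neutral direction, along which scales do not change, and we control it by averaging in time with the same spline.

In §2 we state the problem, and in §3 we give the closure and the convergence theorem. The theorem is proved in §4, with two technical estimates deferred to appendices. The solvable examples are treated in §5, and conclusions are drawn in §6.

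## 2 The problem

Let $Q(t)\in\mathbb R^d$ satisfy

$$\frac{\mathrm dQ}{\mathrm dt}=F(Q)+m\,G(Q),\tag{1}$$

where $F$ and $G$ are polynomial. Different choices of $G$ represent different parameters. We write $\|G\|$ for the maximum of $|G|$ on the complex polydisc $|Q_i|\le2$.

Unless stated otherwise, we assume that at $m=0$ the system has a uniformly hyperbolic (Axiom A) attractor $\Lambda$ that is not a fixed point. Thus $\Lambda$ is compact, transitive and attracting, and its tangent spaces split into the flow direction and uniformly contracted and expanded subspaces. Coordinates are scaled so that $\Lambda\subset(-1,1)^d$. By structural stability, every hyperbolic attractor of a smooth flow in $\mathbb R^d$ persists under polynomial approximation, so the class includes chaotic systems.

An over-bar denotes the average with respect to the physical (SRB) measure, which may be singular. Given a polynomial $L$, we seek $J=\overline L$ and the derivative $J'=\mathrm dJ/\mathrm dm$ at $m=0$.

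### 2.1 The adjoint cumulant equations

The cumulants $U_\alpha$ are generated by $\log\psi$, where $\psi(P)=\overline{e^{\mathrm iP\cdot Q}}$. Define polynomials $A_\alpha$, with leading term $Q^\alpha$, by

$$\frac{e^{\mathrm iP\cdot Q}}{\psi(P)}=\sum_\alpha A_\alpha(Q)\frac{(\mathrm iP)^\alpha}{\alpha!}.$$

The stationary cumulant equations are $H_\alpha\equiv\overline{(F+mG)\cdot\nabla A_\alpha}=0$. Up to any order they are equivalent to the moment equations $\overline{(F+mG)\cdot\nabla Q^\alpha}=0$.

A closure supplies adjoint variables $v_\alpha$, independent of $G$, and the estimate

$$J'\approx-\sum_\alpha v_\alpha\frac{\partial H_\alpha}{\partial m}=\overline{G\cdot\nabla V},\qquad V=-\sum_\alpha v_\alpha A_\alpha .\tag{2}$$

The task is therefore to choose one polynomial $V$, and we may do so in any basis.

### 2.2 A change of time and coordinates

Let $b=\deg F+3$, let $|F|_1$ be the sum of the absolute values of the coefficients of $F$, and put

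$$\rho=\kappa\prod_i(1-Q_i^2),\qquad \kappa=\frac1{24\,b\,|F|_1},\qquad X=\rho F\cdot\nabla,\qquad Y=\rho G\cdot\nabla .$$

With $Q_i=\cos\theta_i$, the field $X$ has components

$$X_i(\theta)=-\kappa\,F_i(\cos\theta)\,\sin\theta_i\prod_{j\ne i}\sin^2\theta_j .\tag{3}$$

It therefore generates an analytic flow $\varphi_t$ on the torus $\mathbb T^d$, and acts as a banded matrix on the Chebyshev polynomials $T_k=\prod_i\cos k_i\theta_i$. We identify the open cube with $(0,\pi)^d$.

A positive change of time preserves hyperbolic attractors. If $\nu_m$ is the physical measure of $X+mY$, then $\overline f=\nu_m(\rho f)/\nu_m(\rho)$. Writing $\nu=\nu_0$, we obtain

$$\nu(\rho)\,J'=\frac{\mathrm d}{\mathrm dm}\nu_m(g)\Big|_{m=0},\qquad g=\rho\,(L-J),\tag{4}$$

where $g$ is held fixed during differentiation.

We fix a small closed cube $|\theta_i-\theta_i^0|\le a_0$ in the basin of $\Lambda$ under $\varphi_t$. A smooth Lyapunov function (Wilson 1969) provides an open set $\mathcal U$ containing this cube and $\Lambda$, such that $X$ points strictly inwards on the smooth boundary of $\mathcal U$ and $\bigcap_{t\ge0}\varphi_t(\operatorname{cl}\mathcal U)=\Lambda$.

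### 2.3 Known properties of hyperbolic attractors

We use the following results, none of which requires mixing.

**(P1)** For Lebesgue-almost every point of $\mathcal U$, time averages of continuous functions under $\varphi_t$ converge to their averages under $\nu$ (Bowen & Ruelle 1975).

**(P2)** For $u,f\in C_0^\infty(\mathcal U)$, the Laplace transform of $t\mapsto\int u\,f\circ\varphi_t\,\mathrm d\theta$ continues to $\mathbb C$ as a meromorphic family of continuous bilinear forms (Dyatlov & Guillarmou 2016, Theorem 1). Their convexity hypothesis holds because $X$ is nowhere tangent to $\partial\mathcal U$.

**(P3)** For smooth $g$ and $Y$, let $R(t)=\nu\big(Y(g\circ\varphi_t)\big)$. The integral $\int_0^\infty e^{-zt}R(t)\,\mathrm dt$ converges for $\operatorname{Re}z>0$ and continues holomorphically to a neighbourhood of $0$. Its value at $0$ is $\mathrm d\nu_m(g)/\mathrm dm|_{m=0}$ (Ruelle 2008, Theorem A).

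**(P4)** If $Q(0)$ is drawn from the physical measure, the average of $f(Q(t))$ over $0\le t\le\tau$ differs from $\overline f$ by at most $C\tau^{-1/2}\|f\|_{C^1}$ in root mean square. This follows from the convergence of moments proved by Melbourne & Török (2012) and the uniform boundedness principle.

Ruelle's statement excludes a single periodic orbit, for which (P3) and (P4) are elementary. In that case write $Y=Y^s+aX$ on the orbit, with $Y^s$ in the stable subspace. The part $Y^s$ displaces the orbit by $\int_0^\infty(\varphi_t)_*Y^s\,\mathrm dt$ and contributes an exponentially decaying term to $R$. The part $aX$ changes the speed and contributes a periodic term of zero mean, whose transform at $0$ is the required $\nu(a)\nu(g)-\nu(ag)$.

## 3 The hierarchy and its closure

### 3.1 Damping and averaging

For a truncation order $N$ and a small constant $\varepsilon>0$, set $n=\lfloor\varepsilon N\rfloor$ and $K=\lfloor\varepsilon n\rfloor$. Let $\omega$ be the probability density of

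$$\zeta_0+(\zeta_1+\dots+\zeta_n)/n,$$

where the $\zeta_j$ are independent and uniform on $[-\frac12,\frac12]$. This spline is supported in $[-1,1]$. Placing each derivative on a different factor of the convolution gives

$$|\omega^{(j)}|\le(2n)^j,\qquad 0\le j\le n.\tag{5}$$

The spline is used in three ways. First, it defines a damping operator $S$ by

$$Se^{\mathrm ik\cdot\theta}=\sigma_ke^{\mathrm ik\cdot\theta},\qquad \sigma_k=\prod_i\sigma(k_i/N),\qquad \sigma(x)=\int_{-3/4}^{3/4}4\,\omega\big(4(x-x')\big)\,\mathrm dx'.$$

Thus $ST_k=\sigma_kT_k$, with $\sigma_k=1$ if $\max|k_i|\le N/2$ and $\sigma_k=0$ if $\max|k_i|\ge N$.

Secondly, it defines a density $w(t)=\omega(t-2)$ on $[1,3]$, with transform

$$\tilde w(z)=\int w(t)e^{zt}\,\mathrm dt=e^{2z}\,\frac{\sinh(z/2)}{z/2}\left(\frac{\sinh(z/2n)}{z/2n}\right)^n .$$

Let $p(z)$ be the Taylor polynomial of $\tilde w$ of degree $N$, and let $q(z)=(p(z)-1)/z$.

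Thirdly, it defines an initial density $\eta(\theta)=\prod_ia_0^{-1}\omega\big((\theta_i-\theta_i^0)/a_0\big)$, supported in $\mathcal U$.

### 3.2 The forward and adjoint equations

The hierarchy $\nu(Xf)=0$ implies that $\nu(f)=\nu(p(X)f)$. The right-hand side contains moments of higher order than the left. We close these equations by replacing each $\nu(T_k)$ on the right by $\sigma_k\nu(T_k)$, which replaces $p(X)$ by the finite matrix $B=Sp(X)$.

Iterating the closed equations $n$ times from the moments of $\eta$ gives predicted averages $[f]_N$:

$$y(f)=\int\eta\,B^nSf\,\mathrm d\theta,\qquad [f]_N=\frac{y(\rho f)}{y(\rho)}.\tag{6}$$

The adjoint polynomial is obtained by $K$ corrections of the residual $XV+g$:

$$V^{(0)}=0,\qquad V^{(j+1)}=S\Big[V^{(j)}+q(X)\big(XV^{(j)}+g\big)\Big],\qquad V_N=V^{(K)}.\tag{7}$$

Equivalently, $V_N=\sum_{j<K}B^jSq(X)g$. It has degree less than $N$ in each variable and does not depend on $G$.

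Let $\mathbb A$ denote the exact average, the prediction (6), or the time average of an observed trajectory. In each case we use $g=\rho(L-\mathbb AL)$ in (7) and estimate the gradient, as in (2), by

$$J_N'=\mathbb A(G\cdot\nabla V_N).\tag{8}$$

For large $N$, this requires only cumulants of order at most $dN+\deg G$.

### 3.3 Convergence and cost

**Theorem 1.** *Under the assumptions of §2 there is an $\varepsilon_0>0$ with the following property. For each $\varepsilon\in(0,\varepsilon_0]$ there are $c,C>0$ such that, for all $N\ge C$ and all polynomials $G$ with $\|G\|\le1$:*

*(a) with exact cumulants, $|J_N'-J'|\le Ce^{-cN}$;*

*(b) with predicted cumulants, $\big|[L]_N-J\big|+|J_N'-J'|\le Ce^{-cN}$;*

*(c) with cumulants observed over a time $\tau$, along a trajectory whose initial state is drawn from the physical measure,*

$$\big(\mathbb E|J_N'-J'|^2\big)^{1/2}\le C\big(e^{-cN}+N^{3+d/2}\tau^{-1/2}\big).$$

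In (c), taking $N$ to be a suitable multiple of $\log\tau$ gives an error $O(\tau^{-1/2}\log^{3+d/2}\tau)$.

In (b), every polynomial that arises has $O(N^d)$ coefficients, so applying the banded matrix $X$ or its transpose costs $O(N^d)$ operations. Each iteration needs $O(N)$ such applications, and there are $O(N)$ iterations. The spline weights and Taylor coefficients are one-dimensional calculations of smaller cost. Hence $J$ and $J'$ are obtained to accuracy $\Delta$ in

$$O(N^{d+2})=O\big(\log^{d+2}(1/\Delta)\big)$$

arithmetic operations. Each further parameter costs $O(N^d)$.

## 4 Error analysis

In this section $C$ and $\lambda\in(0,1)$ denote constants that may change from line to line, but are independent of $N$, $\varepsilon$ and $G$, where $\|G\|\le1$. We take $N$ large enough, depending on $\varepsilon$, for the fixed powers of $N$ that occur to be at most $2^n$.

### 4.1 The undamped iteration

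Define

$$Mf=\int w(t)\,f\circ\varphi_t\,\mathrm dt,\qquad Wf=\int w(t)\int_0^tf\circ\varphi_s\,\mathrm ds\,\mathrm dt .$$

The operators $M$, $W$ and $S$ are uniformly bounded on $L^2(\mathbb T^d)$ and $H^1(\mathbb T^d)$, and $M$ does not increase the supremum norm.

If $f$ has degree at most $N$ in each angle, then $X^jf$ has degree at most $bN$ for $j\le N$. The choice of $\kappa$ in (3) therefore gives $\|X^jf\|_2\le(N/24)^j\|f\|_2$ for $j\le N+1$. Taylor's theorem in $t\le3$ yields

$$\|(p(X)-M)f\|_2+\|(q(X)-W)f\|_2\le C(e/8)^N\|f\|_2\le Ce^{-N}\|f\|_2 .\tag{9}$$

We may thus replace $B$ by $SM$, and $q(X)$ by $W$, in (6) and (7) at a cost $O(C^ne^{-N})$. Because the functions concerned have degree $O(N)$, the same bound holds in any fixed $C^r$ norm. The resulting adjoint and its undamped counterpart are

$$\tilde V=\sum_{j<K}(SM)^jSWg,\qquad V^\circ=\sum_{j<K}M^jWg=\mathbb E\int_0^{t_K}g\circ\varphi_t\,\mathrm dt,\tag{10}$$

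where $t_j$ is a sum of $j$ independent times with density $w$.

**Lemma 2.** *There is an integer $r$ such that, for every smooth $f$ and each fixed polynomial $g$,*

$$\Big|\int\eta\,M^nf\,\mathrm d\theta-\nu(f)\Big|\le Cn^r\lambda^n\|f\|_{C^r},\tag{11}$$

$$\Big|\nu(YV^\circ)-\frac{\mathrm d}{\mathrm dm}\nu_m(g)\Big|_{m=0}\Big|\le C\lambda^K.\tag{12}$$

*Proof.* Suppose that $a(t)=O(e^{\gamma t})$ for every $\gamma>0$. Suppose also that its Laplace transform $\hat a$ continues to $|z|\le2z_0$ with at most a simple pole at $0$, of residue $a_\infty$. Fourier inversion of the density of $t_j$ gives, for $j\ge2$,

$$\mathbb E\,a(t_j)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}z=\gamma}\hat a(z)\,\tilde w(z)^j\,\mathrm dz .$$

Take $\gamma\le z_0$. Deform the portion $|\operatorname{Im}z|\le z_0$ into the left semicircle $|z|=z_0$ and two horizontal segments, and call the whole contour $\Gamma$. The pole contributes $a_\infty$.

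A time with density $w$ is the sum of a uniform variable on $[0,1]$ and an independent variable in $[1,2]$. Hence, for every $n$,

$$|\tilde w(z)|\le\Big|\frac{e^z-1}{z}\Big|\,e^{2\max(\operatorname{Re}z,0)}.$$

The right-hand side is less than $1$ when $\operatorname{Re}z\le0$ and $z\ne0$, and is $O(1/|z|)$ in vertical strips. For small $\gamma$ it is therefore at most $\lambda$ on $\Gamma$, and

$$|\mathbb E\,a(t_j)-a_\infty|\le C\lambda^j\sup_\Gamma|\hat a|.\tag{13}$$

For (11), take $a(t)=\int\eta\,f\circ\varphi_t\,\mathrm d\theta$. We may multiply $f$ by a fixed cut-off supported in $\mathcal U$ without changing $a$. By (P2), the transform continues meromorphically. Since $a$ is bounded, the pole at $0$ is at most simple, and its residue is $\nu(f)$ by (P1). On the compact part of $\Gamma$, the uniform boundedness principle gives $|\hat a|\le C\|\eta\|_{C^r}\|f\|_{C^r}$ for some $r$, and this extends by density to our spline $\eta$. On the vertical rays $|\hat a|\le\|f\|_\infty/\gamma$. Finally, $\|\eta\|_{C^r}\le Cn^r$ by (5).

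For (12), take $a(t)=\int_0^tR(s)\,\mathrm ds$ and use (P3) and (10). This gives constants that might depend on $G$. To remove the dependence, let $G$ range over the completion of the polynomial fields in $\|\cdot\|$. The errors $e_K(G)$ in (12) are continuous linear functionals, by the Banach–Steinhaus theorem. The closed, convex, symmetric sets

$$\{G:\ |e_K(G)|\le j(1-1/j)^K\ \text{for all } n,K\ge2\},\qquad j\ge2,$$

cover the space. By Baire's theorem one of them contains a ball about the origin. ∎

### 4.2 Localisation in position and wavenumber

It remains to compare the damped and undamped iterations. The functions $\tilde V$ and $V^\circ$ need not be close, because $g\circ\varphi_t$ can develop wavenumbers of order $N$ in a time of order $\log N$. We show that their difference does not contribute to the averages that we need.

Call a function $u$, which may depend on $n$, *regular* if

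$$|\partial^\alpha u|\le C(Cn)^{|\alpha|}\qquad\text{for }|\alpha|\le n .$$

By Parseval's identity, its Fourier coefficients then satisfy

$$\Big(\sum_{|k|\ge x}|\hat u(k)|^2\Big)^{1/2}\le(Cn/x)^n .\tag{14}$$

Cover the torus by finitely many cubes $O_i$ of diameter at most $\delta\le\frac12$, where $\delta$ will be fixed in Lemma 4. Choose $\chi_i$ and $\tilde\chi_i$ supported in $O_i$, with $\sum\chi_i=1$ and $\tilde\chi_i\chi_i=\chi_i$. We construct them by convolving indicators of cubes with a rescaled $\omega$ in each variable. By (5), they and their first derivatives are regular.

Define

$$(\mathcal Tf)_{ik}=\widehat{\chi_if}(k),\qquad \mathcal T'x=\sum_{i,k}x_{ik}\,\tilde\chi_i\,e^{\mathrm ik\cdot\theta},$$

so that $\mathcal T'\mathcal T=I$. For $s=0,1$, these maps are uniformly bounded between $H^s$ and the sequence space $\ell^2_s$ with weight $(1+|k|)^s$. An operator $A$ is represented by the matrix $\mathcal TA\mathcal T'$, and products of operators correspond to products of matrices.

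Put $D=I-S$. For the entry in row $(i,k)$ and column $(j,l)$, let $\Omega=N+|k|+|l|$. We distinguish two kinds of step from $(i,k)$ to $(j,l)$.

- It is a *flow step* if there are $\theta\in O_i$ and $t\in[1,3]$ with $\varphi_t\theta\in O_j$ and
$$\big|\mathrm D\varphi_t(\theta)^{\mathsf T}l-k\big|+\big|l\cdot X(\varphi_t\theta)\big|\le\delta\Omega.\tag{15}$$
- It is an *idle step* if $\operatorname{dist}(O_i,O_j)\le\delta$ and $|k-l|\le\delta\Omega$.

The *allowed* entries of $M$ are the flow steps, and those of $S$ and $Y$ are the idle steps. The allowed entries of $D$ are the idle steps with $|l|\ge N/4$.

**Lemma 3.** *For fixed $\delta$, every entry of $M$, $S$, $Y$ or $D$ that is not allowed has modulus at most $\Omega^d(Cn/\Omega)^n$.*

The proof is given in appendix B. Multiplying by $\Omega$ and summing over all indices shows that the entries that are not allowed form an operator from $\ell^2_0$ to $\ell^2_1$ of norm at most

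$$N^{3d+2}(Cn/N)^n\le(2C\varepsilon)^n.\tag{16}$$

### 4.3 Small scales do not return

Fix a compact set $\mathcal K\subset\mathcal U$ that contains the initial cube and a neighbourhood of $\Lambda$. A *chain* is a sequence $(i_a,k_a)$, $0\le a\le\ell$, of indices joined by flow or idle steps, such that:

- at most three consecutive steps are idle;
- $O_{i_0}$ meets $\mathcal K$ and $|k_0|\le(2\sqrt d+1)N$;
- $|k_\ell|\le\delta N$.

**Lemma 4.** *There are $\delta>0$ and $j_0$, independent of $N$ and $\ell$, such that every chain has $|k_a|<N/4$ for $a\ge j_0$. If $|k_0|\le\delta N$, this holds for every $a$.*

*Proof.* For small $\delta$, all the cubes of a chain lie in $\mathcal U$. Indeed, a flow step from $\mathcal U$ ends in a cube that meets the compact set $\varphi_1(\operatorname{cl}\mathcal U)\subset\mathcal U$, and three idle steps move a distance $O(\delta)$.

If the lemma is false, there is a sequence of chains with $\delta\to0$, each having an index $a$ with $|k_a|\ge N/4$. Along a subsequence, either $a\to\infty$ or $|k_0|\le\delta N$. Let $k_*$ be the largest modulus of a wavenumber on the chain, and rescale the wavenumbers as $\xi=k/k_*$. After passing to a further subsequence, $k_*/N$ is either bounded or divergent. In the first case move the origin of the indices to $a$. In the second, move it to an index at which $k_*$ is attained.

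In both cases $|\xi|\le1$ throughout, $|\xi|$ is bounded below at the origin, and the rescaled tolerances $\delta\Omega/k_*$ are at most $6\delta$. At each end of the chain, either $\xi\to0$ or the end recedes to infinity. A diagonal subsequence converges to a sequence of pairs $(\theta,\xi)$ in which every step is either the identity or

$$(\theta,\xi)\mapsto\big(\varphi_t\theta,\ \mathrm D\varphi_t(\theta)^{-\mathsf T}\xi\big),\qquad t\in[1,3],\qquad \xi\cdot X(\theta)=0 .$$

Here we have used the conservation of $\xi\cdot X$ under this map. The steps are linear and invertible in $\xi$, so $\xi$ never vanishes. The limit therefore has no finite end.

We have obtained a complete orbit in $\operatorname{cl}\mathcal U$, hence in $\Lambda$, carrying a bounded non-zero covector $\xi(t)$ that annihilates $X$. For any tangent vector $v$,

$$\xi(0)\cdot v=\xi(t)\cdot\mathrm D\varphi_tv .$$

The right-hand side tends to zero as $t\to+\infty$ if $v$ is stable, and as $t\to-\infty$ if $v$ is unstable. Thus $\xi(0)=0$, which is a contradiction. ∎

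We now fix $\delta$ and $j_0$, and take $\varepsilon$ small enough for the bound in (16) to be less than one.

**Lemma 5.** *Let $u$ be regular and supported in $\mathcal K$. Let $h$ be holomorphic and uniformly bounded on a fixed complex neighbourhood of $\mathbb T^d$. Let $A_1\cdots A_\ell$, with $\ell\le5n$, consist of factors $M$, $S$ and at most one $Y$, with at most three consecutive factors different from $M$. Then*

$$\int u\,e^{-\mathrm ik\cdot\theta}A_1\cdots A_\ell h\,\mathrm d\theta\tag{17}$$

*changes by at most $(C\varepsilon)^n$ under either of the following operations:*

*(i) deleting every factor $S$, when $k=0$;*

*(ii) deleting every factor $S$ after position $j_0$, when $|k|\le2\sqrt d\,N$.*

*Proof.* Delete the factors one at a time. Each change is, up to sign, an expression of the form (17) in which one $S$ has been replaced by $D$. Write it as a product of matrices between two vectors, using $\ell^2_1$ to the right of $Y$ and $\ell^2_0$ elsewhere.

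All the vectors and matrices have norm at most $C$. By (16), so do the allowed parts of the matrices. Replace every matrix by its allowed part. Using (14), also restrict the left vector to $|k_0-k|\le\delta N$ and the right vector to $|k_\ell|\le\delta N$. These replacements cost at most $(\ell+2)C^{\ell+1}(C\varepsilon)^n$, which is of the required form because $\ell\le5n$.

What remains is a sum over chains. The factor $D$, in position $a$, forces $|k_a|\ge N/4$. In case (i) we have $|k_0|\le\delta N$, and in case (ii) we have $a>j_0$. By Lemma 4 the sum is empty. ∎

### 4.4 Proof of Theorem 1

The function $Wg$ is an admissible $h$ in Lemma 5, because the flow is analytic and only times $t\le3$ are involved. The chain rule gives $\|YV^\circ\|_{C^r}\le C^K$. Since $V_N$ has degree less than $N$, the $L^2$ bounds of §4.1 give $\|YV_N\|_{C^r}\le N^CC^K$. Each error below is therefore bounded by a constant multiple of

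$$E=C^ne^{-N}+(C\varepsilon)^n+N^CC^K\lambda^n+\lambda^K .$$

Recall that $n=\lfloor\varepsilon N\rfloor$ and $K=\lfloor\varepsilon n\rfloor$. For every sufficiently small fixed $\varepsilon$, all four terms decay exponentially in $N$.

*Exact cumulants.* Applying in turn (11), then (9) with Lemma 5(i), then (11) again, and finally (12) with (4), we find

$$\begin{aligned}\nu(YV_N)&=\int\eta\,M^nYV_N\,\mathrm d\theta+O(E)\\&=\int\eta\,M^nYV^\circ\,\mathrm d\theta+O(E)\\&=\nu(YV^\circ)+O(E)\\&=\nu(\rho)J'+O(E).\end{aligned}\tag{18}$$

Division by $\nu(\rho)$ proves (a).

*Predicted cumulants.* For a fixed polynomial $f$, equation (9), Lemma 5(i) and (11) give $y(f)=\nu(f)+O(E)$. In particular, $y(\rho)$ is bounded away from zero and $[L]_N=J+O(E)$.

By (9), $y(YV_N)$ is, up to $O(E)$, a sum of $K$ expressions (17) with products $(SM)^nSY(SM)^jS$. Lemma 5(i) reduces their sum to the second line of (18). Hence $y(YV_N)=\nu(\rho)J'+O(E)$ if the exact $J$ is used in $g$.

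Using $[L]_N$ in place of $J$ adds $(J-[L]_N)\,y(YV_N^\rho)$, where $V_N^\rho$ solves (7) with $g=\rho$. The same argument shows that $y(YV_N^\rho)$ is bounded. This proves (b).

*Observed cumulants.* We first show that $V_N$ grows only polynomially with $N$ near $\Lambda$. Let $\chi$ be regular, supported in $\mathcal K$, and equal to one on a fixed neighbourhood of $\Lambda$. Put $f_j=(SM)^jSWg$ for $j<K$.

By Lemma 5(ii), the Fourier coefficients of $\chi f_j$ with $|k|\le2\sqrt dN$ agree to within $(C\varepsilon)^n$ with those of $\chi f_j^*$. Here $f_j^*$ is obtained by applying at most $j_0$ factors $S$ or $M$ to a function $M^aWg$. Since $\|M^aWg\|_\infty\le3\|g\|_\infty$, we have $\|f_j^*\|_2\le C$.

For $|k|>2\sqrt dN$, we use the facts that $f_j$ has wavenumbers at most $\sqrt dN$ and $L^2$ norm at most $C^K$. By (14), the coefficients of $\chi f_j$ are then bounded by $C^K(Cn/|k|)^n$.

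Combining the two ranges with the Cauchy–Schwarz inequality gives $\|\chi f_j\|_{C^2}\le CN^{2+d/2}$. After summing over $j$, both $V_N$ and $V_N^\rho$ have $C^2$ norm at most $CN^{3+d/2}$ near $\Lambda$.

Let $\mathbb A_\tau$ be the time average, and let $V_N$ be computed with the exact $J$. The estimate in (c) differs from the estimate in (a) by

$$\Big(\mathbb A_\tau(G\cdot\nabla V_N)-\overline{G\cdot\nabla V_N}\Big)+(J-\mathbb A_\tau L)\,\mathbb A_\tau(G\cdot\nabla V_N^\rho).$$

By (P4), each term has root mean square at most $CN^{3+d/2}\tau^{-1/2}$. ∎

### 4.5 Attractors that are not uniformly hyperbolic

With fewer iterations, the closure remains consistent with Ruelle's formula without any hyperbolicity.

**Proposition 6.** *Let the over-bar refer to any invariant probability measure with compact support in the open cube, and let $\nu$ be its time change. If $K=\lfloor c_0\log N\rfloor$, with $c_0>0$ sufficiently small, then*

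$$\overline{G\cdot\nabla V_N}=\frac1{\nu(\rho)}\,\mathbb E\int_0^{t_K}R(t)\,\mathrm dt+O\big(e^{-\sqrt N}\big).$$

*In particular, the estimate tends to $\nu(\rho)^{-1}\int_0^\infty R\,\mathrm dt$ whenever this integral converges.*

*Proof.* By Gronwall's inequality, $M^jWg$ is holomorphic and uniformly bounded for $|\operatorname{Im}\theta|\le C^{-j-1}$. For small $c_0$ and $j<K$, this width is at least $N^{-1/3}$. Hence $\|DM^jWg\|_{C^1}\le N^C\exp(-N^{2/3}/C)$. Telescoping gives

$$V^\circ-\tilde V=\sum_{a+j<K}(SM)^aDM^jWg ,$$

and each $(SM)^a$ costs at most a fixed power of $N$. Equations (9) and (10) now give the estimate, and the limit follows from $t_K\ge K$. ∎

## 5 Limit cycles ($d=2$)

The following examples use a complex state $Z$ and have an attracting cycle $|Z|=1$. Theorem 1 applies to both after setting $Q_1+\mathrm iQ_2=Z/2$.

### 5.1 Truncation of the cumulant hierarchy

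Consider the Stuart–Landau equation

$$\dot Z=(1+m+\mathrm i)Z-|Z|^2Z,\qquad L=|Z|^2,$$

for which $J=1+m$ and $J'=1$. We examine the two closures of Craske (2018), linearised about the exact cumulants. The first discards cumulants above order $N$. The second also replaces the equations of order $N$ by $H^{(N)}=\mu U^{(N)}$, where $\mu$ is fitted by least squares and then held fixed. Craske applies the second at $N=3$. Odd cumulants vanish here, so we take $N=2\ell$.

**Proposition 7.** *As $\ell\to\infty$, the gradients given by both closures converge to*

$$1-\tfrac12s_1\mathcal J_1(s_1)\approx0.376,$$

*where $\mathcal J_0$ and $\mathcal J_1$ are Bessel functions and $s_1$ is the first positive zero of $\mathcal J_0$.*

*Proof.* Averaging a solution of either closed linear system over rotations does not change its value of $J'$. We may therefore restrict attention to rotationally invariant perturbations. Write $s=|P|$ and $\log\psi=\sum_{k\ge1}b_ks^{2k}$, so that $\psi=\mathcal J_0(s)$ at $m=0$. Let $b_k'$ denote the perturbation of $b_k$.

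The only unclosed cumulant is $b_{\ell+1}$, which enters the equation of order $2\ell$ with a constant non-zero coefficient. The fit of $\mu$ is exact, because there is one invariant equation at that order. Each closure is thus equivalent to the exact linearised equations up to order $2\ell$, supplemented respectively by

$$b'_{\ell+1}=0\qquad\text{or}\qquad b'_{\ell+1}=\frac{b_{\ell+1}}{b_\ell}\,b'_\ell .\tag{19}$$

Let $a_k$ be the perturbation of $\overline{|Z|^{2k}}$. The moment equations $(1+m)\overline{|Z|^{2k}}=\overline{|Z|^{2k+2}}$ give $a_{k+1}=a_k+1$ for $1\le k\le\ell$. Hence $a_k=k+x$ for $1\le k\le\ell+1$, where $x$ is the error in $J'$. Substitution into

$$\psi=\sum_{k\ge0}\frac{(-s^2/4)^k}{(k!)^2}\,\overline{|Z|^{2k}}$$

shows that, up to order $s^{2\ell+2}$,

$$\sum_kb_k'\,s^{2k}=x-\frac{x+s\mathcal J_1(s)/2}{\mathcal J_0(s)} .$$

The zeros of the denominator nearest to the origin are the simple zeros $\pm s_1$. With $x_*=s_1\mathcal J_1(s_1)/2$, there are therefore $A\ne0$ and $\lambda<1$ such that

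$$b_k'=A\,s_1^{-2k}\big[x+x_*+(1+|x|)\,O(\lambda^k)\big].$$

The product formula for $\mathcal J_0$ gives $b_k=-k^{-1}s_1^{-2k}\big(1+O(\lambda^k)\big)$. Either condition in (19) consequently becomes a linear equation of the form

$$x+x_*=(1+|x|)\,O(\ell\lambda^\ell).$$

For large $\ell$ it has a unique solution, which tends to $-x_*$. The tabulated values $s_1=2.4048$ and $\mathcal J_1(s_1)=0.5191$ give the stated number. ∎

For plain truncation the gradients at $N=2,4,6$ are $1/3$, $7/19$ and $79/211$. Agreement between successive orders of such a closure is therefore not evidence of accuracy.

### 5.2 Optimality of the rate

Consider the unperturbed system and the perturbations

$$\dot Z=(1-|Z|^2)Z+\mathrm i\big(1+\tfrac45\operatorname{Re}Z\big)Z,\qquad G_k=\mathrm i\big(1+\tfrac45\operatorname{Re}Z\big)Z\operatorname{Re}Z^k,$$

with $L=\operatorname{Re}Z$ and $k\ge1$. On the cycle $Z=e^{\mathrm i\vartheta}$, the stationary density is inversely proportional to $(1+\frac45\cos\vartheta)(1+m\cos k\vartheta)$. At $m=0$ it is a Poisson kernel, with $\overline{\cos j\vartheta}=(-\frac12)^j$ for $j\ge0$. It follows that

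$$J'=-\overline{(\cos\vartheta+\tfrac12)\cos k\vartheta}=\tfrac34\big(-\tfrac12\big)^k .$$

On the other hand, every polynomial $V$ of total degree less than $k$ satisfies

$$\overline{G_k\cdot\nabla V}\ \propto\ \int_0^{2\pi}\cos k\vartheta\;\partial_\vartheta V\,\mathrm d\vartheta=0 .$$

Since $\|G_k\|\le C^k$, every $V$ of total degree at most $dN$ makes an error of at least $e^{-CN}$ in (2) for some $G$ with $\|G\|=1$. No closure of the form (2) can therefore improve the uniform rate in Theorem 1(a), except in the value of $c$.

## 6 Conclusions

For uniformly hyperbolic attractors, the adjoint cumulant equations admit an explicit closure that converges exponentially to the true gradient. With observed single-time statistics it attains the sampling rate of trajectory-based methods up to logarithms, without computing unstable directions. With predicted statistics its cost is polynomial in the number of digits.

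The result has limitations. The threshold $\varepsilon_0$ and the constants come from compactness arguments and are not explicit. The number of retained moments grows as $N^d$, and we have not tested the method numerically. The Lorenz attractor is not uniformly hyperbolic, so only the conditional statement of Proposition 6 applies to it. Extending Theorem 1 to that case would require a replacement for Lemma 4 near the equilibrium, together with analogues of (P2)–(P4).

## Appendix A. Integration by parts with regular amplitudes

The following is a standard estimate of analytic microlocal analysis (cf. Hörmander 1990, §§8.4–8.6). We include the proof to show that the constants are uniform.

**Lemma A.** *Regular functions are closed under products and under composition with uniformly analytic maps. Let $u$ be regular, with support in a fixed compact set. Let $f$ be real on real points, and holomorphic and uniformly bounded on a fixed complex neighbourhood of that set. If $|\nabla f|\ge\delta'>0$ on the support of $u$, then*

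$$\Big|\int u\,e^{\mathrm i\Omega f}\Big|\le(Cn/\Omega)^n .$$

*Proof.* Write $u\ll A(s)$ if $|\partial^\alpha u|\le A^{(|\alpha|)}(0)$ for $|\alpha|\le n$. Such majorants may be multiplied and composed, because the product and chain rules have positive coefficients. They may also be differentiated, with the loss of one order. Since

$$n^j\le n(n+1)\cdots(n+j-1)\le(2n)^j\qquad(j\le n),$$

regularity is equivalent to $u\ll C(1-Cs)^{-n}$. Closure under products follows directly from Leibniz's rule.

By Cauchy's estimates, the increments of an analytic map are majorised by $Cs/(1-Cs)$. The composition of a regular function with such a map is therefore majorised by

$$C\Big(1-\frac{C_1s}{1-Cs}\Big)^{-n}=C\Big(\frac{1-Cs}{1-C_2s}\Big)^n\ll C(1-C_2s)^{-n},\qquad C_2=C+C_1,$$

and is regular.

The field $\beta=\nabla f/(\nabla f\cdot\nabla f)$ is holomorphic and bounded on a uniform complex neighbourhood of the support of $u$. Thus $\beta\ll C(1-Cs)^{-1}$ on that support. Integrating by parts $n$ times produces a factor $\Omega^{-n}$ and applies $u\mapsto\nabla\cdot(\beta u)$ to the amplitude $n$ times. The new amplitude is at most

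$$C^{n+1}\Big[\Big(\frac{\mathrm d}{\mathrm ds}\frac1{1-Cs}\Big)^n(1-Cs)^{-n}\Big]_{s=0}=C^{2n+1}(n+1)(n+3)\cdots(3n-1).$$

The last product is at most $(3n)^n$. ∎

## Appendix B. Proof of Lemma 3

*The operator $M$.* Its entry is

$$\frac1{(2\pi)^d}\iint w(t)\,\chi_i(\theta)\,\tilde\chi_j(\varphi_t\theta)\,e^{\mathrm i(l\cdot\varphi_t\theta-k\cdot\theta)}\,\mathrm d\theta\,\mathrm dt .$$

The amplitude is regular in $(\theta,t)$, and the phase divided by $\Omega$ is uniformly analytic. The derivatives of the phase in $\theta$ and $t$ are the two expressions in (15). If the entry is not allowed, Lemma A applies with $\delta'=\delta/2$.

*The operator $Y$.* Its entry is the Fourier coefficient at $k-l$ of

$$\chi_i\big(Y\tilde\chi_j+\mathrm i(l\cdot Y)\tilde\chi_j\big).$$

This function vanishes if the cubes are disjoint. It is also $\Omega$ times a regular function, uniformly for $\|G\|\le1$, so (14) gives the bound when $|k-l|>\delta\Omega$.

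*The operators $S$ and $D$.* The entry of $S$ is

$$\sum_{k'}\hat\chi_i(k-k')\,\sigma_{k'}\,\hat{\tilde\chi}_j(k'-l),$$

and that of $D$ has $1-\sigma_{k'}$ in place of $\sigma_{k'}$. If $|k-l|>\delta\Omega$, one of the two Fourier arguments in each term has modulus greater than $\delta\Omega/2$. The bound then follows from (14) and the Cauchy–Schwarz inequality.

Otherwise $\Omega\le2N+4|l|$, and two cases remain.

The first is an entry of $D$ with $|l|<N/4$. Only $|k'|>N/2$ contributes, so $|k'-l|\ge N/4\ge\Omega/12$, and (14) applies.

The second is $\operatorname{dist}(O_i,O_j)>\delta$, for which the entries of $S$ and $D$ differ only in sign. If $|l|\ge2\sqrt dN$, every term that contributes to $S$ has $|k'-l|\ge|l|/2\ge\Omega/10$, and (14) applies again. If $|l|<2\sqrt dN$, then $\Omega\le CN$ and we estimate the convolution kernel of $S$. The definition of $\sigma$ gives $|\hat\sigma(x)|\le\frac32(8n/|x|)^n$. By Poisson summation, each one-dimensional factor of the kernel is

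$$\sum_k\sigma(k/N)e^{\mathrm ikx}=N\sum_{a\in\mathbb Z}\hat\sigma\big(N(x+2\pi a)\big).$$

This is always at most $2N+1$, and is at most $N(Cn/N)^n$ when $x$ is at least $\delta/\sqrt d$ from $2\pi\mathbb Z$. Between the two cubes the kernel is therefore at most $N^d(Cn/N)^n$, which gives the required bound. ∎

## References

Baladi, V. & Tsujii, M. 2007 Anisotropic Hölder and Sobolev spaces for hyperbolic diffeomorphisms. *Ann. Inst. Fourier* **57**, 127–154.

Bowen, R. & Ruelle, D. 1975 The ergodic theory of Axiom A flows. *Invent. Math.* **29**, 181–202.

Chandramoorthy, N. & Wang, Q. 2022 Efficient computation of linear response of chaotic attractors with one-dimensional unstable manifolds. *SIAM J. Appl. Dyn. Syst.* **21**, 735–781.

Craske, J. 2018 Adjoint chaos via cumulant truncation. arXiv:1806.09503.

Crimmins, H. & Froyland, G. 2020 Fourier approximation of the statistical properties of Anosov maps on tori. *Nonlinearity* **33**, 6244.

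Dyatlov, S. & Guillarmou, C. 2016 Pollicott–Ruelle resonances for open systems. *Ann. Henri Poincaré* **17**, 3089–3146.

Dyatlov, S. & Zworski, M. 2015 Stochastic stability of Pollicott–Ruelle resonances. *Nonlinearity* **28**, 3511.

Faure, F. & Sjöstrand, J. 2011 Upper bound on the density of Ruelle resonances for Anosov flows. *Commun. Math. Phys.* **308**, 325–364.

Froyland, G. & Phalempin, M. 2025 Optimal linear response for Anosov diffeomorphisms. arXiv:2504.16532.

Hörmander, L. 1990 *The Analysis of Linear Partial Differential Operators I*, 2nd edn. Springer.

Korda, M., Henrion, D. & Mezić, I. 2021 Convex computation of extremal invariant measures of nonlinear dynamical systems and Markov processes. *J. Nonlinear Sci.* **31**, 14.

Lea, D., Allen, M. & Haine, T. 2000 Sensitivity analysis of the climate of a chaotic system. *Tellus A* **52**, 523–532.

Mañé, R. 1977 Quasi-Anosov diffeomorphisms and hyperbolic manifolds. *Trans. Am. Math. Soc.* **229**, 351–370.

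Melbourne, I. & Török, A. 2012 Convergence of moments for Axiom A and non-uniformly hyperbolic flows. *Ergod. Theory Dyn. Syst.* **32**, 1091–1100.

Ni, A. 2020 Fast differentiation of hyperbolic chaos. arXiv:2009.00595.

Ni, A. & Tong, Y. 2023 Equivariant divergence formula for chaotic flows. arXiv:2312.12171.

Pollicott, M. & Vytnova, P. 2016 Linear response and periodic points. *Nonlinearity* **29**, 3047–3066.

Ruelle, D. 2008 Differentiation of SRB states for hyperbolic flows. *Ergod. Theory Dyn. Syst.* **28**, 613–631.

Tadmor, E. 1989 Convergence of spectral methods for nonlinear conservation laws. *SIAM J. Numer. Anal.* **26**, 30–44.

Thuburn, J. 2005 Climate sensitivities via a Fokker–Planck adjoint approach. *Q. J. R. Meteorol. Soc.* **131**, 73–92.

Tobasco, I., Goluskin, D. & Doering, C. R. 2018 Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems. *Phys. Lett. A* **382**, 382–386.

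Wang, Q., Hu, R. & Blonigan, P. 2014 Least squares shadowing sensitivity analysis of chaotic limit cycle oscillations. *J. Comput. Phys.* **267**, 210–224.

Wilson, F. W. 1969 Smoothing derivatives of functions and applications. *Trans. Am. Math. Soc.* **139**, 413–428.

Wormell, C. 2019 Spectral Galerkin methods for transfer operators in uniformly expanding dynamics. *Numer. Math.* **142**, 421–463.
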